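\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,a4wide}

\title[Canonical decomposition for $\mathrm{SO}(2n)$]{On the canonical decomposition of the cuspidal spectrum of $\mathrm{SO}(2n)$ and its Whittaker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\backslash}
\newcommand{\iii}{\mathrm{i}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\whit}{\mathcal{W}}
\newcommand{\abs}[1]{\left|#1\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
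\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The Lapid--Mao conjecture on Whittaker coefficients is formulated in terms of Arthur's conjectural canonical decomposition of the discrete spectrum.
For $\SO(2n)$ over a number field, Hecke eigenvalues do not determine this decomposition, because some representations occur twice.
For generic parameters we construct the decomposition into irreducible subspaces which it predicts, and we show that two symmetries characterize it.
Under the archimedean hypothesis of Lapid--Mao--Morimoto, the Whittaker formula holds with the predicted constant on every generic summand.
We also show that the decomposition diagonalizes certain integral operators coming from $\SO(4n)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a generic cuspidal representation $\pi$ of a quasi-split group over a number field $F$.
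Lapid and Mao \cite{LM1} conjectured a formula for the Whittaker coefficients of $\pi$ in terms of local integrals, the value $L(1,\pi,\Ad)$, and the order of a finite group attached to the parameter of $\pi$.
They proved it for the metaplectic group in \cite{LM2}, under assumptions at infinity.
It has since been established for unitary groups \cite{Mo}, and, for representations tempered at infinity, for symplectic and even orthogonal groups \cite{LMM} and for $G_2$ \cite{Ge}.

The conjecture concerns a space of functions rather than an abstract representation.
It is supposed to hold when $\pi$ lies in a summand of Arthur's conjectural decomposition $L^2_{\mathrm{disc}}=\widehat\bigoplus_\phi\mathcal H_\phi$.
Over function fields V.~Lafforgue \cite{La} obtained a decomposition of this kind by means of excursion operators, but these are not available over number fields.

For $G=\SO(2n)$ the issue is a real one.
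Two parameters can be conjugate everywhere locally without being conjugate globally, and then the corresponding representations occur twice \cite{Ar}.
Their irreducible realizations form a projective line.
The realization treated in \cite{LMM} is the one orthogonal to the forms with vanishing Whittaker functions.
It is stable under the outer automorphism, so in this situation it is not one of the two summands predicted by Arthur.
Our purpose is to find those two summands.

Let $\LL\subset L^2(G(F)\bs G(\A))$ be the part of the discrete spectrum with generic parameters $\tau=\tau_1\boxplus\dots\boxplus\tau_k$ (see \S\ref{sec: notation}).
Call $\tau$ \emph{even} if every $\tau_i$ has even degree.
Let $\theta$ be the outer automorphism of $G$, acting on functions.

\begin{theorem}\label{thm: decomp}
There is exactly one set $\DD$ of mutually orthogonal irreducible subspaces, with Hilbert sum $\LL$, such that the following holds for every $\pi\in\DD$.
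\begin{enumerate}[(a)]
\item The space $\bar\pi$ of complex conjugates of the functions in $\pi$ equals $\theta^n\pi$.
\item The space $\theta\pi$ belongs to $\DD$, and it differs from $\pi$ exactly when the parameter of $\pi$ is even.
\end{enumerate}
\end{theorem}

Arthur's decomposition should have both properties (\S\ref{sec: sketch}).
If it does, then its irreducible constituents in $\LL$ are the members of $\DD$.

Let $S_\tau$ be the centralizer of the parameter in $\SO(2n,\C)$.
Its order is $2^k$ if $\tau$ is even and $2^{k-1}$ otherwise.
Let $c_\pi$ be the constant in the Whittaker formula, as in \eqref{eq: defc} below.

\begin{theorem}\label{thm: whit}
Let $\pi\in\DD$ have parameter $\tau$ and a non-zero Whittaker coefficient.
If $\pi$ is tempered at the archimedean places then $c_\pi=\abs{S_\tau}$.
\end{theorem}

Over function fields the two copies would be separated by an excursion operator attached to the Pfaffian.
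Such an operator anticommutes with $\theta$.
In \S\ref{sec: bilinear} we propose a substitute over number fields.
Its kernel is the restriction to $G\times G$ of an automorphic form on $\SO(4n)$ which locally belongs to the Siegel degenerate principal series attached to characters $\chi_v$ with
\[
\prod_v\chi_v(-1)=-1.
\]
Theorem \ref{thm: operator} states that on each isotypic component these operators are diagonal with respect to $\DD$, with opposite eigenvalues on $\pi$ and $\theta\pi$.

These results fall well short of the main open problem, the Lapid--Mao conjecture for all quasi-split groups.
They are also incomplete for $\SO(2n)$, in two respects.
When multiplicity two occurs we do not sort the members of $\DD$ into the two spaces $\mathcal H_\phi$ and $\mathcal H_{\theta\phi}$.
Nor do we prove that the eigenvalues in Theorem \ref{thm: operator} are non-zero.
The deep ingredients are the quoted Theorems \ref{thm: Arthur} and \ref{thm: LMM}, and our own arguments are short.

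Several of the ideas have appeared before.
The two-dimensional multiplicity space and its effect on period formulas are discussed in \cite{LM1,GGP,Xue,AG}.
In particular, the factor $2$ in \S\ref{sec: whit} is anticipated in \cite{LM1}.
The relation between contragredients and the Chevalley involution is studied in \cite{AV,Pr}.
The kernels of \S\ref{sec: bilinear} combine the doubling method \cite{PSR} with Ikeda's idea of using a lifted form as a kernel \cite{Ik}.
What we add is that complex conjugation singles out the two summands, and that these kernels are diagonal on them.

\section{Notation and preliminaries}\label{sec: notation}

\subsection{Groups}
\begin{itemize}
\item $\A$ is the ring of adeles of $F$, and $[X]=X(F)\bs X(\A)$ for an algebraic group $X$.
Such quotients carry the invariant probability measure.
\item $(V,q)$ is a non-degenerate quadratic space of dimension $2n\ge4$ over $F$ such that $G=\SO(V)$ is quasi-split.
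We write $O=\operatorname{O}(V)$.
\item $s\in O(F)$ is a reflection and $\theta(g)=sgs$.
\item $D=\prod_v\{1,s\}$, so that $O(A)=G(A)\rtimes D$ for $A=\A$.
\item $\sgn_v$ is the determinant of $O(F_v)$, viewed as a character of $O(\A)$.
\item We fix an $s$-stable lattice in $V$. Its stabilizer in $G(F_v)$ is $K_v$.
\item $R$ is right translation and $(\theta\varphi)(g)=\varphi(\theta(g))$.
Thus $\theta R(g)=R(\theta(g))\theta$.
\end{itemize}

Replacing $s$ by another reflection changes the operator $\theta$ by a right translation.
Its action on invariant subspaces is therefore independent of $s$.

\subsection{Representations}
A \emph{generic parameter} is an isobaric sum $\tau=\tau_1\boxplus\dots\boxplus\tau_k$ of total degree $2n$, where the $\tau_i$ are distinct unitary cuspidal representations whose symmetric square $L$-functions have a pole at $1$.
An irreducible representation of $G(\A)$ or $O(\A)$ has parameter $\tau$ if its Satake parameters, viewed in $\GL_{2n}(\C)$, agree with those of $\tau$ almost everywhere.

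The space $\LL$ is the closed span of the irreducible subspaces of $L^2([G])$ which have a generic parameter.
It is stable under $\theta$ and under complex conjugation.
It is also cuspidal.
Indeed, by Arthur's transfer for smaller orthogonal groups, the transfer of a residual representation contains a pair $\rho\boxplus\rho^\vee$.
By Jacquet--Shalika this cannot happen for a generic parameter.

The letter $\pi$ always denotes a space of functions, and $\varpi$ an abstract irreducible unitary representation of $G(\A)$.
We put
\[
M(\varpi)=\Hom_{G(\A)}(\varpi,\LL),\qquad m(\varpi)=\dim M(\varpi).
\]
The inner product on $M(\varpi)$ is defined by $(Tx,T'y)=(T,T')(x,y)$.
The irreducible subspaces of the isotypic component $\LL_\varpi$ correspond to the lines in $M(\varpi)$, and orthogonality is preserved.

\subsection{Known results}
The first is a consequence of the multiplicity formula for the full orthogonal group, together with the rule for twisting by the determinant in a local packet.

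\begin{theorem}[\cite{Ar,AG,CZ}]\label{thm: Arthur}
Let $\Pi$ be an irreducible representation of $O(\A)$ which occurs discretely in $L^2([O])$ and has a generic parameter $\tau$.
Then $\Pi$ occurs with multiplicity one.
For any place $v$, the twist $\Pi\otimes\sgn_v$ occurs discretely if and only if $\tau$ is even.
\end{theorem}

The next one is in \cite[Ch.~4]{MVW} for finite places and in \cite{LST} for archimedean places.

\begin{theorem}\label{thm: MVW}
Every irreducible admissible representation of $O(F_v)$ is self-dual.
\end{theorem}

Fix a maximal unipotent subgroup $N$ of $G$ and a non-degenerate character $\psi_N$ of $[N]$.
Put $\whit(\varphi)=\int_{[N]}\varphi(u)\psi_N(u)^{-1}\,du$.
For an irreducible $\pi\subset\LL$ with parameter $\tau$ on which $\whit\neq0$, define $c_\pi$ by
\begin{equation}\label{eq: defc}
\abs{\whit(\varphi)}^2=\frac2{c_\pi}\,\frac{\Delta_G^S(1)}{L^S(1,\tau,\wedge^2)}\prod_{v\in S}I_v(\varphi_v,\bar\varphi_v).
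\end{equation}
Here $\varphi=\otimes\varphi_v$, the set $S$ is sufficiently large, and $2$ is the Tamagawa number of $G$.
Moreover $\Delta_G^S(1)=L^S(n,\chi_V)\prod_{j<n}\zeta_F^S(2j)$, where $\chi_V$ is the discriminant character.
The form $I_v$ is the regularized integral of a matrix coefficient against $\psi_N^{-1}$, normalized as in \cite{LMM}.
We only use that $\prod_vI_v$ depends on $\varphi$ as a vector of a unitary representation, and not on the realization.

Following \cite{LMM}, call $\pi$ \emph{strongly generic} if it is orthogonal to every cusp form whose Whittaker function vanishes identically.

\begin{theorem}[{\cite[Corollary 4.2]{LMM}}]\label{thm: LMM}
Let $\pi$ be strongly generic and tempered at the archimedean places.
Then $c_\pi=2^{k-1}$ if $\theta\pi=\pi$, and $c_\pi=2^k$ otherwise.
\end{theorem}

\section{An informal sketch}\label{sec: sketch}

This section is heuristic and is not used in the proofs.

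Suppose that the spaces $\mathcal H_\phi$ exist.
They should be mutually orthogonal and multiplicity free.
The operator $\theta$ should carry $\mathcal H_\phi$ to $\mathcal H_{\theta\phi}$.
The parameters $\phi$ and $\theta\phi$ are conjugate under $\SO(2n,\C)$ exactly when $\phi$ has a constituent of odd dimension.
This gives condition (b).

Complex conjugation should act on parameters through the Chevalley involution.
For $\SO(2n,\C)$ this involution is inner when $n$ is even and outer when $n$ is odd.
This gives condition (a).

Now take a representation of multiplicity two.
The lines in its multiplicity space form a sphere, on which $\theta$ acts as a half-turn.
Condition (b) and orthogonality place the two summands at opposite points of the equator, which leaves a circle of choices.
The map $\pi\mapsto\theta^n\bar\pi$ acts on the equator as a reflection, and its two fixed points are the summands.

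\section{The multiplicity space}\label{sec: mult}

\subsection{}
Let $\varpi=\otimes\varpi_v$ occur in $\LL$ with parameter $\tau$.
We attach to it an irreducible unitary representation $\Pi=\otimes\Pi_v$ of $O(\A)$ and $G(F_v)$-equivariant maps $p_v:\Pi_v\to\varpi_v$.
For almost all $v$ let $e_v\in\varpi_v$ be the spherical base vector.
\begin{itemize}
\item If $\varpi_v\circ\theta\simeq\varpi_v$, let $\Pi_v$ be an extension of $\varpi_v$ and let $p_v$ be the identity.
For almost all $v$ we take the extension in which $s$ fixes $e_v$.
\item Otherwise let $\Pi_v=\varpi_v\oplus s\varpi_v$ be the induced representation, with base vector $(e_v+se_v)/\sqrt2$.
Let $p_v$ be $\sqrt2$ times the projection to the first summand.
\end{itemize}
Then $p=\otimes p_v$ is defined on smooth vectors.
Put $u=\Pi(s)$.

If $\varpi\circ\theta\simeq\varpi$ then $\Pi$ and $\varpi$ have the same space.
In this case $tT=\theta\circ T\circ u$ defines a unitary involution $t$ of $M(\varpi)$, and
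\begin{equation}\label{eq: theta}
\theta(Tx)=(tT)(ux).
\end{equation}
We denote the eigenspaces of $t$ by $M^\pm$.

The following lemma is essentially Arthur's.
We include a proof since we need to know the action of $t$.

\begin{lemma}\label{lem: mult}
Exactly one of the following holds.
\begin{enumerate}
\item $\varpi\circ\theta\not\simeq\varpi$, the parameter $\tau$ is even, and $m(\varpi)=1$.
\item $\varpi\circ\theta\simeq\varpi$, the parameter $\tau$ is not even, and $m(\varpi)=1$.
\item $\varpi\circ\theta\simeq\varpi$, the parameter $\tau$ is even, and $\dim M^+=\dim M^-=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\in M(\varpi)$ and a smooth vector $x\in\Pi$, define a function on $O(\A)$ by
\[
(T^\sharp x)(gd)=T\big(p\Pi(d)x\big)(g)+T\big(p\Pi(sd)x\big)(\theta(g)),\qquad g\in G(\A),\ d\in D.
\]
It is left $G(F)$-invariant.
It is left $s$-invariant because $sgd=\theta(g)\,sd$.
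It is square-integrable because $x$ is fixed by a subgroup of finite index in $D$.
The map $T^\sharp$ is $O(\A)$-equivariant, so by Schur's lemma it extends to a bounded map $\Pi\to L^2([O])$.
By Theorem \ref{thm: Arthur} the maps $T^\sharp$ span a space of dimension at most one.
Note that
\begin{equation}\label{eq: restr}
T^\sharp x\big|_{G(\A)}=T(px)+\theta\big(T(pux)\big).
\end{equation}

Suppose that $\varpi_w\circ\theta\not\simeq\varpi_w$ for some place $w$.
Choose a pure tensor $x$ with $x_w\in\varpi_w$ and $px\neq0$.
Then $pux=0$, and \eqref{eq: restr} shows that $T\mapsto T^\sharp$ is injective.
Hence $m(\varpi)=1$ and $\Pi$ occurs discretely.
Since $\Pi\simeq\Pi\otimes\sgn_w$, Theorem \ref{thm: Arthur} shows that $\tau$ is even.

Suppose next that $\varpi\circ\theta\simeq\varpi$.
The right-hand side of \eqref{eq: restr} is then $(T+tT)x$.
So $\dim M^+\le1$, and $\Pi$ occurs discretely if $M^+\ne0$.
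Conversely, given an embedding of $\Pi$ in $L^2([O])$, restrict functions to $G(\A)$.
The resulting element of $M(\varpi)$ is non-zero since $O(\A)=G(\A)D$, and it lies in $M^+$ by left $s$-invariance.
Thus $M^+\ne0$ if and only if $\Pi$ occurs.

Replacing $\Pi$ by $\Pi\otimes\sgn_v$ changes $u$ to $-u$ and interchanges $M^+$ and $M^-$.
Hence $\dim M^-\le1$, with equality if and only if $\Pi\otimes\sgn_v$ occurs.
At least one of $M^\pm$ is non-zero.
By Theorem \ref{thm: Arthur}, both are non-zero exactly when $\tau$ is even.
\end{proof}

\subsection{}
Assume that we are in case (3).
By Theorem \ref{thm: MVW} there is an anti-unitary operator $j$ on $\Pi$ which commutes with $O(\A)$.
Define an anti-unitary operator $J$ on $M(\varpi)$ by
\begin{equation}\label{eq: J}
\overline{Tx}=(JT)(jx).
\end{equation}

\begin{lemma}\label{lem: real}
There are unit vectors $T_\pm\in M^\pm$, each unique up to sign, such that $JT_\pm=T_\pm$.
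\end{lemma}

\begin{proof}
Complex conjugation commutes with $\theta$, and $j$ commutes with $u$.
By \eqref{eq: theta} and \eqref{eq: J}, $J$ commutes with $t$.
It therefore preserves the lines $M^\pm$.
If $T$ is a unit vector in one of them, then $JT=zT$ with $\abs z=1$.
For $\abs w=1$, the vector $wT$ is fixed by $J$ exactly when $w^2=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: decomp}]
A decomposition of $\LL$ into irreducible subspaces is the same thing as a decomposition of each $\LL_\varpi$.

In cases (1) and (2) the only choice is $\pi=\LL_\varpi$.
The spaces $\bar\pi$ and $\theta^n\pi$ are isomorphic by Lemma \ref{lem: dual}.
Their isomorphism class has multiplicity one, so (a) holds.
Condition (b) follows from Lemma \ref{lem: mult}.

In case (3), condition (b) requires the two summands to be interchanged by $\theta$.
The line spanned by $\alpha T_++\beta T_-$ is orthogonal to its image under $t$ exactly when $\abs\alpha=\abs\beta$.
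So the summands must be given by $T_+\pm zT_-$ with $\abs z=1$.
Now
\[
Jt^n(T_++zT_-)=T_++(-1)^n\bar zT_-.
\]
Hence (a) holds if and only if $z^2=(-1)^n$.
The unique solution is the pair of lines spanned by
\begin{equation}\label{eq: lines}
T_++\iii^nT_-,\qquad T_+-\iii^nT_-.
\end{equation}
This proves existence and uniqueness.
\end{proof}

\section{Periods}\label{sec: whit}

\begin{proof}[Proof of Theorem \ref{thm: whit}]
We may choose $s$ so that it normalizes $N$ and preserves $\psi_N$.
Then $\whit\circ\theta=\whit$.

Let $\varpi$ be the class of $\pi$, and fix a non-zero Whittaker functional $w$ on its smooth vectors.
By local uniqueness there is a linear form $\ell\ne0$ on $M(\varpi)$ such that
\[
\whit(Tx)=\ell(T)w(x).
\]
The cuspidal $L^2$-functions whose Whittaker function vanishes almost everywhere form a closed invariant subspace.
This subspace is the sum of its isotypic parts, and its $\varpi$-isotypic part corresponds to $\ker\ell$.
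Hence the line $(\ker\ell)^\perp$ gives a strongly generic subspace $\pi_0$.

In cases (1) and (2) of Lemma \ref{lem: mult} we have $\pi=\pi_0$.
Theorem \ref{thm: LMM} gives $c_\pi=2^k$ and $c_\pi=2^{k-1}$ respectively, as required.

Consider case (3).
By uniqueness $w\circ u=\pm w$, so \eqref{eq: theta} gives $\ell\circ t=\pm\ell$.
Thus $\ell$ vanishes on one of the lines $M^\pm$, and $\pi_0$ corresponds to the other.
In particular $\theta\pi_0=\pi_0$, and so $c_{\pi_0}=2^{k-1}$.

The unit vectors $T=(T_+\pm\iii^nT_-)/\sqrt2$ satisfy $\abs{\ell(T)}^2=\frac12\|\ell\|^2$.
The local factors in \eqref{eq: defc} do not depend on the realization.
Therefore $c_\pi=2c_{\pi_0}=2^k=\abs{S_\tau}$.
\end{proof}

Gross--Prasad periods can also be tested on a single member of $\DD$.

\begin{corollary}
Let $V'\subset V$ be a non-degenerate hyperplane and let $\varphi'$ be a cusp form on $\SO(V')$.
Let $\pi\in\DD$.
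If the period $\varphi\mapsto\int_{[\SO(V')]}\varphi\varphi'$ is non-zero on the isotypic component containing $\pi$, then it is non-zero on $\pi$.
\end{corollary}

\begin{proof}
Take for $s$ the reflection which fixes $V'$ pointwise.
The period is then $\theta$-invariant.
The isotypic component is either $\pi$ or $\pi\oplus\theta\pi$.
\end{proof}

\section{A bilinear form}\label{sec: bilinear}

\subsection{}
Let $H$ be the special orthogonal group of $V\oplus V$ with the form $q(x)-q(y)$.
It contains $G\times G$.
Let $P$ be the stabilizer of the diagonal subspace $V^\Delta$, and let $\nu(p)=\det(p|_{V^\Delta})$.
The map $\sigma(x,y)=(y,x)$ is a similitude with multiplier $-1$.
Conjugation by $\sigma$ preserves $H$, $P$ and $\nu$, and it interchanges the two copies of $G$.
For a function $f$ on $H(\A)$ write $f^\sigma(h)=f(\sigma h\sigma)$.

Let $\chi=\prod_v\chi_v$ be a character of $\A^*$, \emph{not} trivial on $F^*$, with
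\begin{equation}\label{eq: sign}
\chi(-1)=-1.
\end{equation}
Let $I(\chi)=\Ind_{P(\A)}^{H(\A)}\chi\circ\nu$ (smooth normalized induction).
Suppose we are given a continuous intertwining map $E$ from $I(\chi)$ to the smooth functions of uniform moderate growth on $[H]$, such that
\begin{equation}\label{eq: swap}
E(f^\sigma)=(-1)^nE(f)^\sigma.
\end{equation}

\begin{lemma}
If $-1$ is a square in $F$ then \eqref{eq: swap} holds for every intertwining map $E$.
\end{lemma}

\begin{proof}
The element $h_0=\sqrt{-1}\,\sigma$ lies in $P(F)$ and $\nu(h_0)=(-1)^n$.
Hence $f^\sigma=(-1)^nR(h_0^{-1})f$ by \eqref{eq: sign}.
On the other hand $E(f)^\sigma=R(h_0^{-1})E(f)$, since $E(f)$ is left $H(F)$-invariant.
\end{proof}

Let $S$ be a finite set of places containing the archimedean places and those above $2$.
We assume that outside $S$ the character $\chi$ is unramified and our lattice is self-dual.
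Put $G_S=G(F_S)$ and $K^S=\prod_{v\notin S}K_v$.

Multiplication identifies $P\times(G\times1)$ with an open subset of $H$.
For $\xi\in C_c^\infty(G_S)$ define $f_\xi\in I(\chi)$ as follows.
Outside $S$ it is the normalized spherical vector.
At $S$ it is supported on $P(F_S)(G_S\times1)$ and satisfies $f_\xi(g,1)=\xi(g)$.
For cusp forms $\varphi,\varphi'$ on $G$ put
\[
B_\xi(\varphi,\varphi')=\int_{[G]}\int_{[G]}E(f_\xi)(g_1,g_2)\varphi(g_1)\varphi'(g_2)\,dg_1\,dg_2.
\]
The integral converges absolutely by rapid decay.

\begin{theorem}\label{thm: operator}
Let $\pi\in\DD$ have non-zero $K^S$-fixed vectors, and let $\varpi$ be its class.
There is a number $a(\pi)$, depending on $E$ and $S$, such that
\[
B_\xi(\varphi,\overline{\varphi'})=a(\pi)\,(R(\xi)\varphi,\varphi')
\]
for all $\xi$ and all smooth $K^S$-fixed $\varphi\in\pi$ and $\varphi'\in\LL_\varpi$.
Moreover $a(\theta\pi)=-a(\pi)$.
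\end{theorem}

Note that $\varphi'$ ranges over the whole isotypic component.
Thus, if $m(\varpi)=2$ and $a(\pi)\neq0$, the two members of $\DD$ in $\LL_\varpi$ are recovered as eigenspaces.

\subsection{}
Write $\langle\varphi,\varphi'\rangle=\int_{[G]}\varphi\varphi'$ for the bilinear Petersson pairing.

\begin{lemma}\label{lem: A}
For each $\varpi$ with non-zero $K^S$-fixed vectors there is a unique $G(\A)$-equivariant operator $A$ on $\LL_\varpi$ such that
\[
B_\xi(\varphi,\varphi')=\langle AR(\xi)\varphi,\varphi'\rangle
\]
for all $\xi$ and all smooth $K^S$-fixed $\varphi\in\LL_\varpi$ and $\varphi'\in\overline{\LL_\varpi}$.
These operators satisfy
\begin{equation}\label{eq: symm}
\theta A\theta=-A,\qquad\langle A\varphi,\varphi'\rangle=(-1)^n\langle\varphi,A\varphi'\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The diagonal copy of $G$ lies in $P$, and $\nu$ is trivial on it.
Hence, for $g_1,g_2\in G_S$, we have $R(g_1,g_2)f_\xi=f_{\xi'}$ with $\xi'(g)=\xi(g_2^{-1}gg_1)$.

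Identify $\varpi_S$ with the $K^S$-fixed vectors of $\varpi$.
For $T,T'\in M(\varpi)$, the form
\[
(\xi,x,y)\mapsto B_\xi(Tx,\overline{T'y})
\]
is separately continuous and $G_S\times G_S$-invariant.
By Frobenius reciprocity, such forms correspond to invariant sesquilinear forms on the smooth vectors of $\varpi_S$.
By Schur's lemma ours is therefore a multiple of $(\varpi_S(\xi)x,y)$.
The multiple is sesquilinear in $(T,T')$, and this defines $A$.

For the first relation, note that $(s,s)\in P(F)$ and $\nu(s,s)=-1$.
The conjugate of $f_\xi$ by $(s,s)$ is $f_{\xi\circ\theta}$.
So \eqref{eq: sign} gives $R(s,s)f_\xi=-f_{\xi\circ\theta}$.
Since $E(f_\xi)$ is left invariant under $(s,s)$, we obtain
\[
E(f_\xi)(\theta(g_1),\theta(g_2))=-E(f_{\xi\circ\theta})(g_1,g_2).
\]
Hence $B_\xi(\theta\varphi,\theta\varphi')=-B_{\xi\circ\theta}(\varphi,\varphi')$.
As $R(\xi)\theta=\theta R(\xi\circ\theta)$, this says that $\theta A\theta=-A$.

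For the second relation put $\xi^\vee(g)=\xi(g^{-1})$.
From $(1,g)=(g,g)(g^{-1},1)$ we get $f_\xi^\sigma=f_{\xi^\vee}$.
By \eqref{eq: swap},
\[
B_\xi(\varphi,\varphi')=(-1)^nB_{\xi^\vee}(\varphi',\varphi).
\]
Finally, $R(\xi^\vee)$ is the transpose of $R(\xi)$ and it commutes with $A$.
The second relation follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: operator}]
We must show that $A$ acts on $\pi$ by a scalar.
The equality $a(\theta\pi)=-a(\pi)$ then follows from the first relation in \eqref{eq: symm}.

There is nothing to prove if $m(\varpi)=1$.
In case (3) of Lemma \ref{lem: mult}, view $A$ as an endomorphism of $M(\varpi)$.
It anticommutes with $t$, so
\[
AT_+=bT_-,\qquad AT_-=b'T_+
\]
for some $b,b'\in\C$.

By \eqref{eq: J} we have $\langle Tx,T'y\rangle=(T,JT')(x,jy)$.
By Lemma \ref{lem: real}, the vectors $T_\pm$ are orthonormal for the bilinear form $(T,JT')$.
The second relation in \eqref{eq: symm} therefore gives $b=(-1)^nb'$.
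If $z^2=(-1)^n$ then
\[
A(T_++zT_-)=zb'T_++z^2b'T_-=zb'(T_++zT_-).
\]
So the vectors \eqref{eq: lines} are eigenvectors of $A$.
\end{proof}

\begin{remark}
Nothing in this remark is proved or used here.
Let $\rho$ be a cuspidal representation of $\operatorname{PGL}_2(\A)$ all of whose local components are unitary principal series $\chi_v\times\chi_v^{-1}$.
The maps $E$ we have in mind come from the residual representation of $H$ with Arthur parameter $\rho\boxtimes[2n]$, an analogue of the Ikeda lift.
Condition \eqref{eq: sign} then says that $\rho$ has root number $-1$.
By analogy with \cite{Ik}, we expect $a(\pi)^2$ to be proportional to $L^S(\frac12,\tau\times\rho)$.
We also expect the sign of $a(\pi)$ to sort the members of $\DD$ into the spaces $\mathcal H_\phi$ and $\mathcal H_{\theta\phi}$.
\end{remark}

\appendix

\section{Contragredients}

The following fact is known (cf.~\cite{MVW,Pr}).
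We give the proof because the parity of $n$ is essential above.

\begin{lemma}\label{lem: dual}
For any place $v$ and any irreducible admissible representation $\varpi_v$ of $G(F_v)$ we have $\varpi_v^\vee\simeq\varpi_v\circ\theta^n$.
\end{lemma}

\begin{proof}
Let $g\in G(F_v)$ have a separable characteristic polynomial and no eigenvalue $\pm1$.
Almost every element is of this kind.
The algebra $C=F_v[g]$ is \'etale of dimension $2n$, with an involution $x\mapsto x^*$ taking $g$ to $g^{-1}$.
We may identify $V\otimes F_v$ with $C$ so that the bilinear form is $\tr_{C/F_v}(cxy^*)$ for some $c=c^*$.

The map $r(x)=x^*$ is then an isometry, and $rgr^{-1}=g^{-1}$.
Multiplication by the unit $g-g^{-1}$ interchanges the two eigenspaces of $r$.
Hence both have dimension $n$ and $\det r=(-1)^n$.
It follows that $g^{-1}$ and $\theta^n(g)$ are conjugate in $G(F_v)$.

By Harish-Chandra, characters are locally integrable class functions.
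So $\varpi_v^\vee$ and $\varpi_v\circ\theta^n$ have the same character, and they are isomorphic.
\end{proof}

\end{document}
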